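\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}

\title[Approximate units and amenability]{Approximate units in ideals of group algebras characterise amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amenable group, augmentation ideal, approximate units, pointwise amenability, Furstenberg boundary, ideal of finite codimension}
\subjclass[2020]{43A07 (primary); 43A20, 46H10, 46H25, 37B05 (secondary)}

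\begin{document}

\begin{abstract}
Let $G$ be a locally compact group. We prove that the augmentation ideal of $L^1(G)$ has approximate units, with no bound on their norms, only if $G$ is amenable. This settles a problem going back to work of Willis from 1982, which dealt with groups having a closed non-abelian free subgroup. The main step is to show that every non-amenable group carries an integrable function $f$ with integral zero, and a bounded function $\xi$, such that $f*\xi$ is identically $1$. We deduce that $L^1(G)$ is pointwise amenable, or pointwise approximately amenable, if and only if $G$ is amenable. We also show that, when $G$ is not amenable, no proper closed one-sided ideal of finite codimension in $L^1(G)$ has approximate units.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $G$ be a locally compact group, and let $L^1_0(G)$ be the augmentation ideal of $L^1(G)$, which consists of the functions with integral zero. A theorem of Reiter \cite{Re} says that $G$ is amenable precisely when $L^1_0(G)$ has a bounded approximate identity. This article concerns a much weaker requirement. A Banach algebra $A$ has \textit{left approximate units} if $a \in \overline{Aa}$ for each $a \in A$, and \textit{right approximate units} if $a \in \overline{aA}$ for each $a \in A$. Thus only one element is approximated at a time, and the norms of the approximating elements are unrestricted. Our first theorem shows that this already forces amenability.

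\begin{theorem} \label{A}
Let $G$ be a locally compact group. Then the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $G$ is amenable;
\item[\rm (2)] $L^1_0(G)$ has left approximate units;
\item[\rm (3)] $L^1_0(G)$ has right approximate units;
\item[\rm (4)] there do not exist $f \in L^1_0(G)$ and $\xi \in L^\infty(G)$ with $f*\xi = \one$.
\end{enumerate}
\end{theorem}

The problem of whether (2) implies (1) goes back to Willis \cite{W82}, who showed that approximate units fail to exist when $G$ has a closed non-abelian free subgroup. This leaves out the non-amenable groups without free subgroups, such as those of Ol'shanskii \cite{Ol}, Adian \cite{Ad}, and Monod \cite{Mo}. Willis later proved that $G$ is amenable whenever $L^1_0(G)$ has a possibly unbounded approximate \textit{identity} \cite[Theorem 5.2]{W90}. That hypothesis allows one to treat finitely many elements simultaneously, which is what the usual criteria for amenability require. Bounded approximate units can always be combined so as to do this, but unbounded ones cannot in general. The difficulty is therefore to witness non-amenability by a single element, as in (4).

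Our second theorem concerns derivations. Johnson \cite{J} proved that $L^1(G)$ is an amenable Banach algebra if and only if $G$ is an amenable group. Dales, Ghahramani, and Loy introduced pointwise versions of amenability, in which the element implementing a derivation may depend on the point at which the derivation is evaluated; these were developed in \cite{DL}, and we recall the definitions in Section 2. We show that Johnson's theorem remains true for them.

\begin{theorem} \label{B}
Let $G$ be a locally compact group. Then the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $G$ is amenable;
\item[\rm (2)] $L^1(G)$ is pointwise amenable;
\item[\rm (3)] $L^1(G)$ is pointwise approximately amenable.
\end{enumerate}
\end{theorem}

Dales and Loy \cite[Problem 5]{DL} asked whether there is a pointwise amenable Banach algebra which is not amenable; for general Banach algebras see \cite{BM}. Theorem \ref{B} shows that no group algebra has this property.

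Willis's work in \cite{W82} deals more generally with ideals of finite codimension. When $G$ is amenable, every closed two-sided ideal of finite codimension in $L^1(G)$ has a bounded approximate identity \cite{LRW}, and for arbitrary $G$ such ideals retain a weak factorisation property \cite{W01}. Our last theorem completes the picture for approximate units.

\begin{theorem} \label{C}
Let $G$ be a non-amenable locally compact group, and let $I$ be a proper closed left or right ideal of finite codimension in $L^1(G)$. Then $I$ has neither left nor right approximate units.
\end{theorem}

All three results rest on one construction. A non-amenable group acts on a non-trivial boundary $X$, and on $X$ it is easy to find a measure $\mu$ of total mass zero and a function $v$ for which $\mu \cdot v$ is close to $\one$. This is of no use against unbounded approximate units, which may magnify the error without limit, so we need an exact solution. We remove the error by summing a Neumann series for a random walk designed to converge quickly. Fourier analysis on a single cyclic subgroup then keeps the correction apart from the original function, so that one measure can act on both. The design of the random walk follows the method of Kaimanovich and Vershik \cite{KV} and Rosenblatt \cite{Ro}, which was adapted to non-amenable groups by Hartman and Kalantar \cite{HK}; here we need a summable rate of convergence in addition. The use of random walks to study ideals of $L^1(G)$ is due to Willis \cite{W90, W01}.

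Section 2 fixes notation and collects what we need about group algebras and boundaries. The construction just described occupies Section 3. In Section 4 we prove Theorems \ref{A} and \ref{B}, together with Proposition \ref{4.2}, which extends Theorem \ref{A} to the ideals associated with closed normal subgroups. Theorem \ref{C} is proved in Section 5.

\section{Background and Notation}

\subsection{General Notation}
We write $\N = \{1, 2, \ldots\}$, and we denote by $\one$ the constant function $1$ on any set. Banach spaces are complex, and compact and locally compact spaces are Hausdorff. No countability assumptions are made.

We shall use the following theorem of Gelfand \cite{Ge}: an invertible isometry of a Banach space whose spectrum is $\{1\}$ is the identity operator.

Let $A$ be a Banach algebra, and let $E$ be a Banach $A$-bimodule. The dual space $E^*$ is a Banach $A$-bimodule via
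$$\langle x, a \cdot \lambda \rangle = \langle x \cdot a, \lambda \rangle, \qquad \langle x, \lambda \cdot a \rangle = \langle a \cdot x, \lambda \rangle \qquad (a \in A,\ x \in E,\ \lambda \in E^*).$$

\begin{definition}[see \cite{DL}]
A Banach algebra $A$ is \textit{pointwise amenable} if, for every Banach $A$-bimodule $E$, every continuous derivation $D \colon A \rightarrow E^*$, and every $a \in A$, the element $D(a)$ belongs to
$$\{ a \cdot \lambda - \lambda \cdot a : \lambda \in E^* \}.$$
It is \textit{pointwise approximately amenable} if $D(a)$ always belongs to the norm closure of this set.
\end{definition}

\subsection{Group Algebras}
Our reference for this subsection is \cite{RS}. Let $G$ be a locally compact group, with a fixed left Haar measure and with modular function $\Delta_G$. We write $M(G)$ for the measure algebra of $G$, which has an isometric involution $m \mapsto m^*$. We regard $L^1(G)$ as a closed ideal of $M(G)$, so that $f(G) = \int_G f$ for $f \in L^1(G)$, and we write $\ell^1(G)$ for the subalgebra of discrete measures. The algebra $L^1(G)$ has a bounded approximate identity, and its closed left ideals are invariant under left translations. For $f \in L^1(G)$ and $s \in G$ we have
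\begin{equation} \label{eq2.1}
(f * \delta_s)(t) = \Delta_G(s)^{-1} f(ts^{-1}) \qquad (t \in G).
\end{equation}
A continuous unitary representation $\sigma$ of $G$ integrates to a contractive $*$-representation of $M(G)$, which we again call $\sigma$.

Let $N$ be a closed normal subgroup of $G$. Then $\Delta_G$ restricts to $\Delta_N$, and Haar measures may be normalised so that Weil's formula
$$\int_G f(t)\, dt = \int_{G/N} \int_N f(ts) \, ds \, d(tN) \qquad (f \in C_c(G))$$
holds. The inner integral defines a map which extends to a contractive, surjective $*$-homomorphism $T_N \colon L^1(G) \rightarrow L^1(G/N)$. We denote its kernel by $J(G,N)$; in particular $J(G,G) = L^1_0(G)$. Reiter \cite{Re} showed that $J(G,N)$ has a bounded approximate identity when $N$ is amenable. Since $J(G,N)$ is closed under the involution, it has left approximate units if and only if it has right approximate units.

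\subsection{Boundaries}
A \textit{$G$-flow} is a non-empty compact space $X$ with a jointly continuous action of $G$. Given a $G$-flow $X$, the formula
$$(m \cdot \phi)(x) = \int_G \phi(s^{-1}x) \, dm(s) \qquad (m \in M(G),\ \phi \in C(X),\ x \in X)$$
makes $C(X)$ a left $M(G)$-module, with $\Vert m \cdot \phi \Vert \leq \Vert m \Vert \Vert \phi \Vert$ and $m \cdot \one = m(G) \one$. We write $s \cdot \phi$ for $\delta_s \cdot \phi$. We also set
$$\osc \phi = \min_{c \in \C} \Vert \phi - c \one \Vert \qquad (\phi \in C(X)).$$
This is a continuous seminorm, and $\osc (p \cdot \phi) \leq \osc \phi$ for each probability measure $p$ on $G$.

A $G$-flow $X$ is a \textit{boundary} if, for every Radon probability measure $\lambda$ on $X$, the weak*-closure of the orbit $G\lambda$ contains every point mass. Equivalently, $X$ is minimal and strongly proximal. The following result is due to Furstenberg \cite{Fu}; see \cite[Chapter III, Theorem 3.1]{Gl}.

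\begin{theorem} \label{2.2}
A locally compact group is non-amenable if and only if it has a boundary with more than one point.
\end{theorem}

We shall use boundaries through the next lemma. It is a standard application of the Hahn--Banach theorem (compare \cite{Ha}), and we include the proof.

\begin{lemma} \label{2.3}
Let $X$ be a boundary for $G$, let $x_0 \in X$, let $\phi_1, \ldots, \phi_k \in C(X)$, and let $\varepsilon > 0$. Then there is a finitely supported probability measure $p$ on $G$ such that
$$\Vert p \cdot \phi_i - \phi_i(x_0) \one \Vert < \varepsilon \qquad (i = 1, \ldots, k).$$
\end{lemma}

\begin{proof}
By subtracting constants we may suppose that $\phi_i(x_0) = 0$ for each $i$. We must show that $0$ lies in the closed convex hull of $\{ (s \cdot \phi_1, \ldots, s \cdot \phi_k) : s \in G \}$ in $C(X)^k$. A bounded linear functional on $C(X)^k$ is given by measures $\lambda_1, \ldots, \lambda_k$ on $X$. Choose a probability measure $\lambda$ and a constant $C$ with $\vert \lambda_i \vert \leq C \lambda$ for each $i$, and choose a net $(s_\alpha)$ in $G$ with $s_\alpha^{-1} \lambda \rightarrow \delta_{x_0}$. Then
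$$\Big\vert \sum_{i=1}^k \langle s_\alpha \cdot \phi_i, \lambda_i \rangle \Big\vert \leq C \sum_{i=1}^k \int_X \vert \phi_i \vert \, d(s_\alpha^{-1} \lambda) \longrightarrow 0.$$
Hence no functional strictly separates $0$ from the set in question.
\end{proof}

\section{The Equation $\mu \cdot v = \one$ on a Boundary}
\noindent
Throughout this section $G$ is a locally compact group. Our aim is Theorem \ref{3.3}, which solves the equation of the title with $\mu(G) = 0$. The first lemma produces a measure $\tau$ which kills some non-zero function, but which fixes everything in the range of a certain probability measure $\rho$.

\begin{lemma} \label{3.1}
Let $X$ be a $G$-flow on which $G$ acts non-trivially. Then there exist a probability measure $\rho \in \ell^1(G)$, a real measure $\tau \in \ell^1(G)$, and a non-zero function $\psi \in C(X)$ such that
$$\tau * \rho = \rho, \qquad \tau(G) = 1, \qquad \Vert \tau \Vert \leq 3, \qquad \tau \cdot \psi = 0.$$
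\end{lemma}

\begin{proof}
Take $g \in G$ acting non-trivially, and let $T$ be the invertible isometry $\phi \mapsto g \cdot \phi$ of $C(X)$. Its spectrum lies in the unit circle, and $T \neq \id$, so by Gelfand's theorem the spectrum contains a point $e^{i\theta}$ with $0 < \vert \theta \vert \leq \pi$. This is a boundary point of the spectrum, and so there are unit vectors $\phi_j \in C(X)$ with $\Vert T\phi_j - e^{i\theta} \phi_j \Vert \rightarrow 0$.

For $a \in \ell^1(\Z)$ write $\widehat{a}(t) = \sum_n a(n) e^{int}$ and $a(T) = \sum_n a(n) T^n$. For $0 < r \leq \pi$ define $k_r \in \ell^1(\Z)$ by
$$k_r(0) = \frac{r}{2\pi}, \qquad k_r(n) = \frac{1 - \cos nr}{\pi r n^2} \quad (n \neq 0).$$
Then $\widehat{k_r}(t) = \max \{ 0, 1 - \vert t \vert / r \}$ for $\vert t \vert \leq \pi$. In particular $k_r$ is a probability measure on $\Z$.

Now fix $r = \vert \theta \vert / 3$, and set
$$h = 2k_{2r} - k_r, \qquad b(n) = e^{-in\theta} k_r(n) \quad (n \in \Z).$$
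The function $\widehat{h}$ equals $1$ for $\vert t \vert \leq r$, and vanishes for $2r \leq \vert t \vert \leq \pi$. The function $\widehat{b}(t) = \widehat{k_r}(t - \theta)$ equals $1$ at $\theta$, and vanishes for $\vert t \vert \leq 2r$. Hence $h * k_r = k_r$ and $h * b = 0$. By dominated convergence $\Vert b(T) \phi_j - \phi_j \Vert \rightarrow 0$, so that $b(T) \neq 0$. Let $\psi$ be any non-zero element of the range of $b(T)$; then $h(T)\psi = 0$. The measures
$$\rho = \sum_{n \in \Z} k_r(n) \delta_{g^n} \qquad \text{and} \qquad \tau = \sum_{n \in \Z} h(n) \delta_{g^n}$$
have the required properties.
\end{proof}

Next we construct the random walk. Powers of measures are taken with respect to convolution.

\begin{lemma} \label{3.2}
Let $X$ be a boundary for $G$, and let $\rho \in \ell^1(G)$ be a probability measure. Suppose that $\psi \in C(X)$ and $x_0 \in X$ satisfy $\psi(x_0) = \Vert \psi \Vert = 1$, and let $\eta > 0$. Then there exist a probability measure $\nu \in \ell^1(G)$ and $c \in \C$ such that, with $P = \rho * \nu$, we have
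$$\vert c - 1 \vert \leq \eta \qquad \text{and} \qquad \sum_{n=1}^\infty \Vert P^n \cdot \psi - c\one \Vert \leq \eta.$$
\end{lemma}

\begin{proof}
By dominated convergence we may choose $0 < \varepsilon \leq \min\{1, \eta\}$ such that
\begin{equation} \label{eq3.1}
\sum_{n=1}^\infty \min \big\{ 2\varepsilon, \, 4e^{-\sqrt{n}/2} \big\} \leq \eta.
\end{equation}
We define finitely supported probability measures $p_1, p_2, \ldots$ recursively, writing $P_j = \rho * p_j$. Suppose that $p_i$ has been chosen for each $i < j$. Let $\mathcal{F}_j$ be the finite set consisting of $\psi$ together with all of the functions
$$(P_{i_k} * \cdots * P_{i_1}) \cdot \psi \qquad (1 \leq k \leq j^2, \ \ 1 \leq i_1, \ldots, i_k < j).$$
By Lemma \ref{2.3} we may choose $p_j$ so that $\Vert p_j \cdot \phi - \phi(x_0) \one \Vert \leq 2^{-j} \varepsilon$ for each $\phi \in \mathcal{F}_j$. Since $\rho$ is a probability measure, it follows that
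\begin{equation} \label{eq3.2}
\Vert P_j \cdot \phi - \phi(x_0) \one \Vert \leq 2^{-j} \varepsilon \qquad (\phi \in \mathcal{F}_j).
\end{equation}
Set $a_j = 1/(j(j+1))$ and $\nu = \sum_{j=1}^\infty a_j p_j$. Then $\nu$ is a probability measure, and $P = \sum_{j=1}^\infty a_j P_j$.

Fix $n \in \N$, and let $J = \lceil \sqrt{n} \, \rceil$, so that $\sqrt{n} \leq J \leq 2\sqrt{n}$. We have the absolutely convergent expansion
$$P^n \cdot \psi = \sum_{i_1, \ldots, i_n \in \N} a_{i_1} \cdots a_{i_n} \, (P_{i_n} * \cdots * P_{i_1}) \cdot \psi.$$
Consider a tuple $(i_1, \ldots, i_n)$ with some entry at least $J$. Let $l$ be the first position at which such an entry occurs, and put $j = i_l$. Then $i_1, \ldots, i_{l-1} < j$ and $l - 1 < n \leq j^2$, so that $(P_{i_{l-1}} * \cdots * P_{i_1}) \cdot \psi$ belongs to $\mathcal{F}_j$; when $l = 1$ this function is to be read as $\psi$. By \eqref{eq3.2}, and because probability measures do not increase $\osc$, we obtain
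$$\osc \big( (P_{i_n} * \cdots * P_{i_1}) \cdot \psi \big) \leq 2^{-j} \varepsilon \leq 2^{-J}.$$
The tuples whose entries are all less than $J$ have total weight $(1 - 1/J)^n$, and the corresponding functions have norm at most $1$. Therefore
\begin{equation} \label{eq3.3}
\osc (P^n \cdot \psi) \leq 2^{-J} + e^{-n/J} \leq 2e^{-\sqrt{n}/2}.
\end{equation}

Choose $c_n \in \C$ with $\Vert P^n \cdot \psi - c_n \one \Vert = \osc (P^n \cdot \psi)$. Applying further powers of $P$ and using \eqref{eq3.3}, we see that
$$\Vert P^m \cdot \psi - c_n \one \Vert \leq 2e^{-\sqrt{n}/2} \qquad (m \geq n).$$
Hence $(P^n \cdot \psi)$ is a Cauchy sequence, its limit is a constant function $c\one$, and
$$\Vert P^n \cdot \psi - c\one \Vert \leq 4e^{-\sqrt{n}/2} \qquad (n \in \N).$$

Finally, $\psi$ belongs to every $\mathcal{F}_j$, so \eqref{eq3.2} gives $\Vert P \cdot \psi - \one \Vert \leq \varepsilon$, whence $\Vert P^n \cdot \psi - \one \Vert \leq \varepsilon$ for all $n \in \N$. Thus $\vert c - 1 \vert \leq \varepsilon$ and $\Vert P^n \cdot \psi - c\one \Vert \leq 2\varepsilon \ (n \in \N)$. The result now follows from \eqref{eq3.1}.
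\end{proof}

We now combine the two lemmas.

\begin{theorem} \label{3.3}
Let $X$ be a boundary for $G$ with more than one point. Then there exist a real measure $\mu \in \ell^1(G)$ and a function $v \in C(X)$ such that
$$\mu(G) = 0, \qquad \Vert \mu \Vert \leq 4, \qquad \Vert v \Vert \leq 2, \qquad \mu \cdot v = \one.$$
\end{theorem}

\begin{proof}
Since $X$ is minimal and is not a point, $G$ acts non-trivially. Take $\rho$, $\tau$, and $\psi$ as in Lemma \ref{3.1}. After multiplying $\psi$ by a scalar, we may suppose that $\psi(x_0) = \Vert \psi \Vert = 1$ for some $x_0 \in X$. Apply Lemma \ref{3.2} with $\eta = 1/3$ to obtain $P = \rho * \nu$ and $c$, and define
$$w = \sum_{n=1}^\infty (P^n \cdot \psi - c\one) \in C(X).$$
Since $\tau * \rho = \rho$, we have $\tau * P^n = P^n$ for each $n \in \N$. Also $\tau \cdot \one = \one$. Hence $\tau \cdot w = w$, and so
\begin{equation} \label{eq3.4}
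\tau \cdot (\psi + w) = w.
\end{equation}
On the other hand, shifting the index in the series gives $P \cdot w = w - (P \cdot \psi - c\one)$, and so
\begin{equation} \label{eq3.5}
P \cdot (\psi + w) = w + c\one.
\end{equation}
Set $\mu = P - \tau$ and $v = c^{-1}(\psi + w)$. Subtracting \eqref{eq3.4} from \eqref{eq3.5} shows that $\mu \cdot v = \one$. The measure $\mu$ is real, with $\mu(G) = 0$ and $\Vert \mu \Vert \leq 4$. Since $\vert c \vert \geq 2/3$ and $\Vert w \Vert \leq 1/3$, we have $\Vert v \Vert \leq 2$.
\end{proof}

\begin{corollary} \label{3.4}
Let $G$ be a non-amenable locally compact group. Then there exists $\mu \in \ell^1(G)$ with $\mu(G) = 0$ such that
$$\Vert m * \mu \Vert \geq \tfrac{1}{2} \vert m(G) \vert \qquad (m \in M(G)).$$
\end{corollary}

\begin{proof}
By Theorem \ref{2.2} we may take $\mu$ and $v$ as in Theorem \ref{3.3}. Then $(m * \mu) \cdot v = m(G)\one$, and $\Vert v \Vert \leq 2$.
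\end{proof}

The measure $\mu$ is built from infinite series. We do not know whether it can always be chosen to have finite support.

\section{The Augmentation Ideal and Pointwise Amenability}
\noindent
In this section we prove Theorems \ref{A} and \ref{B}. We begin by transferring Corollary \ref{3.4} from a normal subgroup to the whole group; this will be needed again in Section 5.

\begin{lemma} \label{4.1}
Let $N$ be a non-amenable closed normal subgroup of a locally compact group $G$. Then there exists $\mu \in \ell^1(N)$ with $\mu(N) = 0$ such that
$$T_N(h * \mu) = 0 \qquad \text{and} \qquad \Vert h * \mu \Vert \geq \tfrac{1}{2} \Vert T_N h \Vert \qquad (h \in L^1(G)).$$
\end{lemma}

\begin{proof}
Let $\mu$ be given by Corollary \ref{3.4} applied to $N$. By continuity it is enough to consider $h \in C_c(G)$. For $t \in G$ define $h_t \in C_c(N)$ by $h_t(s) = h(ts)$, so that $(T_N h)(tN) = \int_N h_t$. Since $\Delta_G$ restricts to $\Delta_N$, equation \eqref{eq2.1} shows that $(h * \delta_s)_t = h_t * \delta_s$ for $s \in N$, where the second convolution is taken on $N$. In particular $T_N(h * \delta_s) = T_N h$, whence $T_N(h * \mu) = \mu(N) T_N h = 0$.

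Let $(\mu_k)$ be a sequence of finitely supported measures on $N$ converging in norm to $\mu$. For each $t \in G$ we have
$$\Vert (h * \mu_k)_t \Vert_{L^1(N)} = \Vert h_t * \mu_k \Vert_{L^1(N)} \geq \tfrac{1}{2} \vert (T_N h)(tN) \vert - \Vert \mu - \mu_k \Vert \, \Vert h_t \Vert_{L^1(N)}.$$
Integrating over $G/N$ and using Weil's formula, we obtain
$$\Vert h * \mu_k \Vert \geq \tfrac{1}{2} \Vert T_N h \Vert - \Vert \mu - \mu_k \Vert \, \Vert h \Vert.$$
Now let $k \rightarrow \infty$.
\end{proof}

\begin{proposition} \label{4.2}
Let $N$ be a closed normal subgroup of a locally compact group $G$. Then $J(G,N)$ has left, or equivalently right, approximate units if and only if $N$ is amenable.
\end{proposition}

\begin{proof}
When $N$ is amenable we apply Reiter's theorem. Suppose that $N$ is not amenable, and let $\mu$ be as in Lemma \ref{4.1}. Choose $h \in L^1(G)$ with $\Vert T_N h \Vert = 1$, and set $f = h * \mu \in J(G,N)$. For each $u \in J(G,N)$ we have $T_N(h - u*h) = T_N h$, and so
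$$\Vert f - u * f \Vert = \Vert (h - u*h) * \mu \Vert \geq \tfrac{1}{2}.$$
Hence $J(G,N)$ does not have left approximate units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The equivalence of (1), (2), and (3) is the case $N = G$ of Proposition \ref{4.2}.

Suppose that $G$ is amenable, and let $M$ be a topologically left-invariant mean on $L^\infty(G)$. Then $M(f * \xi) = f(G) M(\xi) = 0$ for all $f \in L^1_0(G)$ and $\xi \in L^\infty(G)$, whereas $M(\one) = 1$. Thus (1) implies (4).

Suppose that $G$ is not amenable. By Theorem \ref{2.2} we may take $X$, $\mu$, and $v$ as in Theorem \ref{3.3}. Choose $h \in L^1(G)$ with $h(G) = 1$, and set $f = h * \mu$. Then
\begin{equation} \label{eq4.1}
f \in L^1_0(G) \qquad \text{and} \qquad f \cdot v = \one.
\end{equation}
Fix $x \in X$, and define a bounded continuous function on $G$ by $\xi(t) = v(tx)$. We have
$$(f * \xi)(t) = \int_G f(s) v(s^{-1}tx) \, ds = (f \cdot v)(tx) = 1 \qquad (t \in G),$$
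so that (4) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
That (1) implies (2) follows from Johnson's theorem \cite{J}, and it is clear that (2) implies (3).

Suppose that $G$ is not amenable, and let $X$, $v$, and $f$ be as in \eqref{eq4.1}. We make the left $L^1(G)$-module $C(X)$ into a Banach bimodule by setting $\phi \cdot a = a(G) \phi$. The constant functions form a closed sub-bimodule. Let $E = C(X)/\C\one$, and identify $E^*$ with the sub-bimodule of $C(X)^*$ consisting of the functionals which annihilate $\one$. Fix $x \in X$, and define
$$D(a) = a \cdot \delta_x - \delta_x \cdot a \qquad (a \in L^1(G)).$$
Since $\langle \one, D(a) \rangle = a(G) - a(G) = 0$, this is a continuous derivation from $L^1(G)$ into $E^*$. By \eqref{eq4.1},
$$\langle v, f \cdot \lambda - \lambda \cdot f \rangle = \langle f(G) v - f \cdot v, \lambda \rangle = -\langle \one, \lambda \rangle \qquad (\lambda \in C(X)^*).$$
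Thus $\langle v, D(f) \rangle = -1$, whereas $\langle v, f \cdot \lambda - \lambda \cdot f \rangle = 0$ for every $\lambda \in E^*$. It follows that $D(f)$ is not in the norm closure, or even the weak*-closure, of $\{ f \cdot \lambda - \lambda \cdot f : \lambda \in E^* \}$. Hence (3) fails.
\end{proof}

\section{Ideals of Finite Codimension}
\noindent
In this section we prove Theorem \ref{C}. For this we need a version of Corollary \ref{3.4} in which the total mass is replaced by a finite-dimensional unitary representation. If the representation has non-amenable kernel, then Lemma \ref{4.1} applies. The next lemma shows that otherwise a free group is available.

\begin{lemma} \label{5.1}
Let $G$ be a non-amenable locally compact group, and let $\sigma \colon G \rightarrow U(d)$ be a continuous homomorphism with amenable kernel. Then $G$ has an open normal subgroup $H$ such that $G/H$ contains a non-abelian free group.
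\end{lemma}

\begin{proof}
The quotient of $G$ by the kernel of $\sigma$ is non-amenable, so we may suppose that $\sigma$ is injective. Then $G$ has no small subgroups, and so it is a Lie group \cite{MZ}. In particular its identity component $G_0$ is open. The Lie algebra $\mathfrak{g}$ of $G$ embeds in $\mathfrak{u}(d)$, so that $[\mathfrak{g}, \mathfrak{g}]$ is a compact semisimple Lie algebra. By Weyl's theorem the corresponding analytic subgroup, which is $S = [G_0, G_0]$, is compact (see \cite[Chapter IV]{Kn}).

Let $K$ and $Z$ be the closures in $U(d)$ of $\sigma(G)$ and $\sigma(G_0)$, respectively, and set $H = \sigma^{-1}(Z)$. Then $Z$ is normal in $K$, and $H$ is an open normal subgroup of $G$. The commutator of any two elements of $\sigma(G_0)$ lies in the compact group $\sigma(S)$, and by continuity the same holds for any two elements of $Z$. As $\sigma$ is injective, $H/S$ is abelian, and so $H$ is amenable.

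Therefore the discrete group $G/H$ is non-amenable. It embeds in the compact Lie group $K/Z$, and hence is linear over $\C$. By the Tits alternative \cite[Theorem 1]{T}, a linear group over $\C$ is either virtually soluble or contains a non-abelian free group, and the result follows.
\end{proof}

Free groups give convolution operators which are bounded below. This is the mechanism used by Willis in \cite{W82}, and we prove the version that we require.

\begin{lemma} \label{5.2}
Let $H$ be an open normal subgroup of a locally compact group $G$, and let $g_1, \ldots, g_n$ be elements of $G$ whose images $t_1, \ldots, t_n$ in $G/H$ freely generate a free group $F$. Let $\mu = \sum_{i=1}^n c_i \delta_{g_i}$, where $c_1, \ldots, c_n \in \C$. Then
$$\Vert m * \mu \Vert \geq \Big( \sum_{i=1}^n \vert c_i \vert - 2 \max_i \vert c_i \vert \Big) \Vert m \Vert \qquad (m \in M(G)).$$
\end{lemma}

\begin{proof}
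Fix a left transversal $R$ for $F$ in $G/H$. The image of each $s \in G$ can be written uniquely as $r\,\omega(s)$, where $r \in R$ and $\omega(s) \in F$. Let $B_i$ be the set of those $s$ for which the reduced word $\omega(s)$ ends in the letter $t_i$, and let $C_i = \{ s \in G : sg_i \notin B_i \}$. All of these sets are unions of cosets of $H$, and so are open. The sets $B_i$ are pairwise disjoint. So are the sets $C_i$, because $\omega(s)$ ends in $t_i^{-1}$ whenever $s \in C_i$.

Write $m * \delta_{g_i} = \alpha_i + \beta_i$, where $\alpha_i$ is the restriction of $m * \delta_{g_i}$ to $B_i$. Then $\Vert \beta_i \Vert = \vert m \vert (C_i)$ and $\Vert \alpha_i \Vert = \Vert m \Vert - \vert m \vert (C_i)$. Since the measures $\alpha_i$ are mutually singular, we have
$$\Vert m * \mu \Vert \geq \sum_{i=1}^n \vert c_i \vert \big( \Vert \alpha_i \Vert - \Vert \beta_i \Vert \big) = \sum_{i=1}^n \vert c_i \vert \big( \Vert m \Vert - 2 \vert m \vert (C_i) \big).$$
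The result follows because $\sum_{i=1}^n \vert m \vert (C_i) \leq \Vert m \Vert$.
\end{proof}

\begin{proposition} \label{5.3}
Let $G$ be a non-amenable locally compact group, and let $\sigma \colon G \rightarrow U(d)$ be a continuous homomorphism. Then there exists $\mu \in \ell^1(G)$ with $\sigma(\mu) = 0$ such that
$$\Vert h * \mu \Vert \geq \tfrac{1}{2} \Vert \sigma(h) \Vert \qquad \text{and} \qquad \Vert \mu^* * h \Vert \geq \tfrac{1}{2} \Vert \sigma(h) \Vert \qquad (h \in L^1(G)).$$
\end{proposition}

\begin{proof}
The second inequality follows by applying the first to $h^*$, so we need only prove the first. Let $N = \{ s \in G : \sigma(s) = \id \}$.

Suppose that $N$ is not amenable, and take $\mu$ as in Lemma \ref{4.1}. Then $\sigma(\mu) = \mu(N) \id = 0$. By Weil's formula, $\sigma(h)$ is the image of $T_N h$ under the representation of $G/N$ defined by $\sigma$. Hence $\Vert \sigma(h) \Vert \leq \Vert T_N h \Vert \leq 2 \Vert h * \mu \Vert$.

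Suppose instead that $N$ is amenable, and take $H$ as in Lemma \ref{5.1}. Let $n = 3(d^2 + 1)$, and choose $g_1, \ldots, g_n \in G$ whose images in $G/H$ freely generate a free group. Divide $\{ 1, \ldots, n \}$ into three blocks of size $d^2 + 1$. For each block $B$ the matrices $\sigma(g_i) \ (i \in B)$ are linearly dependent, so there are scalars $c_i \ (i \in B)$ with
$$\sum_{i \in B} c_i \sigma(g_i) = 0 \qquad \text{and} \qquad \sum_{i \in B} \vert c_i \vert = 1.$$
Set $\mu = \sum_{i=1}^n c_i \delta_{g_i}$. Then $\sigma(\mu) = 0$, and Lemma \ref{5.2} gives $\Vert h * \mu \Vert \geq \Vert h \Vert \geq \Vert \sigma(h) \Vert$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The involution interchanges left and right ideals, and also left and right approximate units, so we may suppose that $I$ is a left ideal. Then $G$ acts continuously by isometries on the non-zero, finite-dimensional space $L^1(G)/I$. The isometry group of this space is compact, so the action is a unitary representation $\sigma$ for a suitable inner product. Its integrated form is given by
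$$\sigma(a)(b + I) = a * b + I \qquad (a, b \in L^1(G)).$$

Let $I_0 = \{ a \in L^1(G) : \sigma(a) = 0 \}$. Letting $b$ run through an approximate identity for $L^1(G)$ in the last formula shows that $I_0 \subset I$. The image of an approximate identity under $\sigma$ converges to $\id$, and $\sigma(L^1(G))$ is finite-dimensional, so there exists $h \in L^1(G)$ with $\sigma(h) = \id$. For each $a \in L^1(G)$ we have $a - a*h \in I_0$, and therefore
$$\sigma(a)(h + I) = a + I.$$
It follows that $h + I \neq 0$, and that $\sigma(u)(h + I) = 0$ for each $u \in I$. Hence
\begin{equation} \label{eq5.1}
\Vert \id - \sigma(u) \Vert \geq 1 \qquad (u \in I).
\end{equation}

Let $\mu$ be as in Proposition \ref{5.3}, and set $f_1 = h * \mu$ and $f_2 = \mu^* * h$. Both of these belong to $I_0$, and hence to $I$. For each $u \in I$ we have $\sigma(h - u*h) = \sigma(h - h*u) = \id - \sigma(u)$, so Proposition \ref{5.3} and \eqref{eq5.1} give
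$$\Vert f_1 - u * f_1 \Vert = \Vert (h - u*h) * \mu \Vert \geq \tfrac{1}{2}, \qquad \Vert f_2 - f_2 * u \Vert = \Vert \mu^* * (h - h*u) \Vert \geq \tfrac{1}{2}.$$
Thus $I$ has neither left nor right approximate units.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} S.\ I.\ Adian, Random walks on free periodic groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{46} (1982), 1139--1149.

\bibitem{BM} S.\ Behnamian and A.\ Mahmoodi, Pointwise amenable, non-amenable Banach algebras, arXiv:1712.10065.

\bibitem{DL} H.\ G.\ Dales and R.\ J.\ Loy, Approximate amenability of semigroup algebras and Segal algebras, \emph{Dissertationes Math.} \textbf{474} (2010).

\bibitem{Fu} H.\ Furstenberg, Boundary theory and stochastic processes on homogeneous spaces, \emph{Harmonic analysis on homogeneous spaces}, Proc. Sympos. Pure Math. 26, Amer. Math. Soc., Providence, RI, 1973, 193--229.

\bibitem{Ge} I.\ Gelfand, Zur Theorie der Charaktere der Abelschen topologischen Gruppen, \emph{Mat. Sbornik N.S.} \textbf{9} (1941), 49--50.

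\bibitem{Gl} S.\ Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics 517, Springer-Verlag, Berlin, 1976.

\bibitem{Ha} U.\ Haagerup, A new look at $C^*$-simplicity and the unique trace property of a group, \emph{Operator algebras and applications}, Abel Symposia 12, Springer, 2016.

\bibitem{HK} Y.\ Hartman and M.\ Kalantar, Stationary $C^*$-dynamical systems, \emph{J. Eur. Math. Soc.} \textbf{25} (2023), 1783--1821.

\bibitem{J} B.\ E.\ Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127, 1972.

\bibitem{KV} V.\ A.\ Kaimanovich and A.\ M.\ Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} \textbf{11} (1983), 457--490.

\bibitem{Kn} A.\ W.\ Knapp, \emph{Lie groups beyond an introduction}, second edition, Progress in Mathematics 140, Birkh{\"a}user, Boston, MA, 2002.

\bibitem{LRW} T.-S.\ Liu, A.\ van Rooij, and J.-K.\ Wang, Projections and approximate identities for ideals in group algebras, \emph{Trans. Amer. Math. Soc.} \textbf{175} (1973), 469--482.

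\bibitem{Mo} N.\ Monod, Groups of piecewise projective homeomorphisms, \emph{Proc. Natl. Acad. Sci. USA} \textbf{110} (2013), 4524--4527.

\bibitem{MZ} D.\ Montgomery and L.\ Zippin, \emph{Topological transformation groups}, Interscience, New York, 1955.

\bibitem{Ol} A.\ Yu.\ Ol'shanskii, On the question of the existence of an invariant mean on a group, \emph{Uspekhi Mat. Nauk} \textbf{35} (1980), no.~4, 199--200.

\bibitem{Re} H.\ Reiter, Sur certains id{\'e}aux dans $L^1(G)$, \emph{C. R. Acad. Sci. Paris S{\'e}r. A-B} \textbf{267} (1968), A882--A885.

\bibitem{RS} H.\ Reiter and J.\ D.\ Stegeman, \emph{Classical harmonic analysis and locally compact groups}, second edition, London Math. Soc. Monographs 22, Clarendon Press, Oxford, 2000.

\bibitem{Ro} J.\ Rosenblatt, Ergodic and mixing random walks on locally compact groups, \emph{Math. Ann.} \textbf{257} (1981), 31--42.

\bibitem{T} J.\ Tits, Free subgroups in linear groups, \emph{J. Algebra} \textbf{20} (1972), 250--270.

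\bibitem{W82} G.\ A.\ Willis, Approximate units in finite codimensional ideals of group algebras, \emph{J. London Math. Soc. (2)} \textbf{26} (1982), 143--154.

\bibitem{W90} G.\ A.\ Willis, Probability measures on groups and some related ideals in group algebras, \emph{J. Funct. Anal.} \textbf{92} (1990), 202--263.

\bibitem{W01} G.\ A.\ Willis, Factorization in finite-codimensional ideals of group algebras, \emph{Proc. London Math. Soc. (3)} \textbf{82} (2001), 676--700.

\end{thebibliography}
\end{document}
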